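\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\T}{^{\mathsf{T}}}
\newcommand{\di}{\,\mathrm{d}}
\allowdisplaybreaks

\title[Soler standing waves of low frequency]{Spectral stability and instability of low-frequency standing waves of the Soler model in 1-D}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the standing waves $e^{-i\omega t}\phi_0$ of the nonlinear Dirac equation in dimension $1+1$ with Soler nonlinearity $f(y)=y|y|^{p-1}$. For every $p\geq1$, and also for $p$ slightly below $1$, we prove that all waves of sufficiently low frequency are spectrally stable. No symmetry of the perturbations and no spectral hypothesis is assumed. In particular, every supercritical power $p>2$ has stable standing waves, although its waves of small amplitude are unstable. Some lower bound on $p$ is necessary: if $4p^2(p+1)<1$, the number of unstable eigenvalues tends to infinity as $\omega\to0$, even though the Vakhitov--Kolokolov condition holds. The main ingredient is an explicit indefinite quadratic form that decreases along the solutions of the limiting eigenvalue equation.
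\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Soler model on the line, with mass $m>0$ and power $p>0$, is the equation
\[
 i\partial_t\psi=D_m\psi-f\big(\langle\psi,\sigma_3\psi\rangle_{\C^2}\big)\sigma_3\psi,
 \qquad D_m=i\sigma_2\partial_x+m\sigma_3,\qquad f(y)=y|y|^{p-1},
\]
for $\psi:\R\times\R\to\C^2$, where the $\sigma_j$ are the Pauli matrices. The case $p=1$ is the massive Gross--Neveu model. For each $\omega\in(0,m)$ there is an explicit standing wave $e^{-i\omega t}\phi_0$. Its profile $\phi_0=(v,u)\T$ is real and decays exponentially, with $v$ even, $u$ odd and $v>|u|$.

We use the conventions of Aldunate, Ricaud, Stockmeyer and Van Den Bosch~\cite{ARSV}. With $S=v^2-u^2$, put
\[
 L_0=D_m-\omega-f(S)\sigma_3,\qquad L_2=L_0-2f'(S)(\sigma_3\phi_0)(\sigma_3\phi_0)\T .
\]
The linearized equation is $i\partial_t\varphi=H_2\varphi$, where
\[
 H_2=\begin{pmatrix}0&L_0\\L_2&0\end{pmatrix}\quad\text{with domain }H^1(\R,\C^4).
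\]
The essential spectrum of $H_2$ is $\{z\in\R:|z|\geq m-\omega\}$. The rest of the spectrum consists of eigenvalues and is symmetric about both axes. The wave is \emph{spectrally stable} if $\sigma(H_2)\subset\R$.

Since $L_0$ is unbounded below, eigenvalues may lie off both axes, and the sign of $\partial_\omega\|\phi_0\|_{L^2}^2$ does not detect them. The stability theorems in the literature avoid this difficulty by perturbing from the nonlinear Schr\"odinger equation, so they concern $\omega$ close to $m$. In that regime the waves are stable for $1<p\leq2$ by Boussa\"id and Comech~\cite{BoCo}, stable for $p=1$ by Boussa\"id, Comech, L\"uhrmann and McNulty~\cite{BCLM}, and unstable for $p>2$ by Comech, Guan and Gustafson~\cite{CGG}. Away from this limit, \cite{ARSV} excludes non-zero imaginary eigenvalues in an explicit range of $(p,\omega)$, which was enlarged in~\cite{ARS}. For fixed $p$ that range stays away from $\omega=0$, and the eigenvalues off the axes are left as an open problem.

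For low frequencies the evidence is numerical and has been disputed. Simulations in~\cite{Shao} were read as showing instability for $p=1,2,3$. The Evans function computations in~\cite{BeCo,CPS} and the simulations in~\cite{Lak} indicate stability. The absence of unstable eigenvalues is also one of the hypotheses of the asymptotic stability theorem of Comech, Phan and Stefanov~\cite{CPS}, who checked it numerically.

\subsection{Main results}
Our first result gives spectral stability at the end of the frequency interval opposite to the non-relativistic limit.

\begin{theorem}\label{thm:stable}
There is $p_*\in(0,1)$ with the following property. For every $\bar p\geq1$ there is $\omega_0>0$ such that
\[
 \sigma(H_2)\subset\R\qquad\text{for all } p\in[p_*,\bar p\,]\text{ and }0<\omega\leq\omega_0m .
\]
\end{theorem}

For $p>2$ this has no Schr\"odinger analogue, since all solitons of the supercritical pure power Schr\"odinger equation are unstable. The proof also shows that, for these parameters, the Evans function has no real zeros with $|z|\geq m+\omega$. This property was conjectured in~\cite[Section~2]{CPS}.

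For small powers the conclusion is reversed.

\begin{theorem}\label{thm:unstable}
Let $4p^2(p+1)<1$, that is, $0<p<0.4196\ldots$ Then the number of eigenvalues of $H_2$ with $\Re z>0$ and $\Im z>0$ tends to infinity as $\omega\to0$.
\end{theorem}

These waves satisfy the Vakhitov--Kolokolov condition $\partial_\omega\|\phi_0\|^2_{L^2}<0$, by~\cite[Lemma~5.1]{ARSV}.

The numbers $p_*$ and $\omega_0$ come from a compactness argument and are not explicit. We do not treat intermediate frequencies, nor the powers between $0.4196\ldots$ and $p_*$.

The mechanism behind both theorems is as follows. As $\omega\to0$, the density $S$ develops a long plateau bounded by two kinks. The plateau carries one mode of positive energy and one of negative energy, and the kinks couple them with a strength that is not small. For small $p$ both modes are trapped, and their interaction creates unstable eigenvalues. For $p\geq1$ we prove that a solution which starts on the plateau in the negative mode still has negative energy after crossing the kink. This prevents eigenvalues from entering the upper half-plane through $|z|\geq m+\omega$. A dissipative boundary condition does the same for the rest of the real axis, and we can then deform the problem to the free one.

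Several of the tools have classical models. Our reduction to a Schr\"odinger system is a transformation of Darboux type, analogous to those used for the Schr\"odinger equation in~\cite{CGNT}. The monotone form is an indefinite version of the Sonin function of a scalar equation~\cite[\S7.31]{Sz}. Spectra of pulses with long plateaus were studied for dissipative systems in~\cite{SS}.

\subsection{Outline of the paper}
Section~\ref{sec:prelim} reduces the eigenvalue equation to a $2\times2$ Schr\"odinger system, and Section~\ref{sec:evans} studies the real zeros of its Evans function. Section~\ref{sec:kink} contains the monotone form. We prove Theorem~\ref{thm:stable} in Section~\ref{sec:stable} and Theorem~\ref{thm:unstable} in Section~\ref{sec:unstable}. A high-energy estimate and some algebra are deferred to the appendices.

\section{Preliminaries}\label{sec:prelim}

By scaling we take $m=1$. Throughout, $p$ ranges over a compact subset of $(0,\infty)$, and $\omega<1/3$ is small in terms of that set. We write $\lambda=z^2$ and $c=\lambda-4\omega^2$.

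\subsection{The profile}
With $M=1-S^p$, the profile satisfies (see~\cite[Appendix~A]{ARSV})
\[
 v'=-(M+\omega)u,\qquad u'=-(M-\omega)v,\qquad \omega(v^2+u^2)=S-\frac{S^{p+1}}{p+1}.
\]
Define
\[
 s=\frac{2S^p}{p+1},\qquad w=2-s=\frac{2\omega(v^2+u^2)}{S},\qquad \eta=\frac{2\omega uv}{S}.
\]
Then $S'=-2\eta S$, $w(0)=2\omega$, $\eta(0)=0$, and
\begin{equation}\label{eq:profile}
 w'=-s'=2p\eta s,\qquad \eta'=\tfrac p2ws,\qquad 4\eta^2=w^2-4\omega^2 .
\end{equation}
We also set
\begin{gather*}
 \Gamma=w+ps,\qquad \Lambda=w+p^2s,\qquad V=p^2s(s-w),\\
 g=\frac\Lambda\Gamma=1+\frac{p(p-1)s}{\Gamma},\qquad U=(\eta g)'+(\eta g)^2,\qquad \Delta=p^2s^2-w^2(g-1).
\end{gather*}

Let $\ell>0$ be the point where $w=1$. We have $(w+2\eta)'=ps(w+2\eta)$, and $2\eta\geq\frac12$ for $x\geq\ell$. Hence
\begin{equation}\label{eq:decay}
 w\leq2e^{p(x-\ell)}\ \text{ on }[0,\ell],\qquad s\leq e^{-p(x-\ell)/2}\ \text{ on }[\ell,\infty),\qquad e^{-2p\ell}\leq2\omega .
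\end{equation}
Thus $\ell\to\infty$ as $\omega\to0$. By~\eqref{eq:profile}, $(w,\eta)(\cdot+\ell)$ converges locally uniformly to
\begin{equation}\label{eq:kink}
 w=2\eta=1+\tanh(px).
\end{equation}
We call this solution of~\eqref{eq:profile} with $\omega=0$ the \emph{kink}.

\subsection{Reduction to a Schr\"odinger system}
We use two forms of the eigenvalue equation. The first is
\begin{equation}\label{eq:first}
\begin{aligned}
 \alpha'&=-\eta\alpha-\Pi,&\qquad \Pi'&=-\eta\Pi+(\lambda-V)\alpha+\Gamma\Upsilon,\\
 \Upsilon'&=\eta\Upsilon-J,& J'&=\eta J+\lambda\Upsilon+\lambda\Lambda\alpha .
\end{aligned}
\end{equation}
The second is the following equation for $Y=(Z,A)\T$:
\begin{equation}\label{eq:schr}
 Y''+KY=0,\qquad K=\begin{pmatrix}\lambda-U&\lambda g\\4\omega^2g+\Delta&\lambda-U-\Delta\end{pmatrix}.
\end{equation}

\begin{lemma}\label{lem:reduction}
For $\omega>0$ and $\lambda\notin\{0,4\omega^2\}$, the differential equation $H_2\varphi=z\varphi$ is equivalent to~\eqref{eq:first}. For $\lambda\neq0$, and also for the kink, \eqref{eq:first} is equivalent to~\eqref{eq:schr} through
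\begin{equation}\label{eq:ZA}
\begin{aligned}
 \sqrt\Gamma\,Z&=\Upsilon,&\qquad \sqrt\Gamma\,(Z'-\eta gZ)&=-J,\\
 \sqrt\Gamma\,A&=\Gamma\alpha+2\eta J/\lambda,& \sqrt\Gamma\,(A'-\eta gA)&=-\Gamma\Pi+2\eta\Upsilon+2\eta'J/\lambda .
\end{aligned}
\end{equation}
Both changes of variables and their inverses are bounded on $\R$.
\end{lemma}

The proof is a computation, given in Appendix~\ref{app:algebra}. The matrix $K$ is even in $x$. Hence a non-real $z$ is an eigenvalue of $H_2$ if and only if~\eqref{eq:schr} has a non-zero solution that decays at $+\infty$ and satisfies $Y'(0)=0$ or $Y(0)=0$. We join these two conditions by the family
\begin{equation}\label{eq:bc}
 \cos\vartheta\,Y'(0)=\sin\vartheta\,Y(0),\qquad 0\leq\vartheta\leq\pi/2 .
\end{equation}

For bounded $z$, and uniformly in $\omega$, we have $K-K_0=O(w)$, $K-K_\infty=O(s)$ and $K'=O(ws)$, where
\[
 K_0=\begin{pmatrix}\lambda&p\lambda\\4p^2&\lambda-4p^2\end{pmatrix},\qquad
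 K_\infty=\begin{pmatrix}\lambda-1+\omega^2&\lambda\\4\omega^2&\lambda-1+\omega^2\end{pmatrix}.
\]
The eigenvalues of $K_\infty$ are $(z\pm\omega)^2-1$, with eigenvectors $(z,\pm2\omega)\T$. Those of the plateau matrix $K_0$ are
\begin{equation}\label{eq:mu}
 \mu_\pm=\lambda-2p^2\pm2p\sqrt{p^2+p\lambda}.
\end{equation}
For $z>0$ we have $\mu_+>0$, while $\mu_->0$ if and only if $z>z_b:=2p\sqrt{p+1}$.

Put $X=A-Z$ and
\[
 P=\begin{pmatrix}-4\omega^2&\lambda\\\lambda&-\lambda\end{pmatrix},\qquad\text{so that}\qquad Y\T PY=cZ^2-\lambda X^2 .
\]
The matrix $PK$ is symmetric, whatever the functions $g,U,\Delta$ are. So the Wronskian $Y_1\T PY_2'-(Y_1')\T PY_2$ of two solutions is constant. For real $z$, the flux $\Im(Y^*PY')$ of a solution is constant too. The \emph{energy} of a real solution is
\begin{equation}\label{eq:energy}
 \cE=(Y')\T PY'+Y\T PKY,\qquad\text{and it satisfies}\qquad \cE'=Y\T PK'Y .
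\end{equation}
For $z\geq1+\omega$, solutions grow at most polynomially at $+\infty$, so $\cE$ has a limit $\cE_\infty(Y)$ there.

For $p=1$ one finds $(g,U,\Delta)=(1,1-\omega^2-s^2/4,s^2)$. With this $s$, we also allow in~\eqref{eq:schr} the coefficients
\begin{equation}\label{eq:rho}
 (g,U,\Delta)=\big(1,\ 1-\omega^2-\rho s^2/4,\ \rho s^2\big),\qquad 0\leq\rho\leq1 .
\end{equation}
The next lemma and all of Section~\ref{sec:evans} apply to these coefficients as well.

\begin{lemma}\label{lem:positive}
Let $\omega>0$ and $2\omega^2(p-1)\leq1$. Let $W$ be one of $U$, $U+\Delta$ and $U+\Delta+4\omega^2(g-1)$. If $y$ solves $y''=Wy$ on $[0,\infty)$, decays exponentially and satisfies~\eqref{eq:bc}, then $y=0$.
\end{lemma}

\begin{proof}
Suppose that $W\geq\psi'+\psi^2$ for a bounded $\psi\geq0$ with $\psi(0)=0$. Since $\bar y(0)y'(0)\geq0$,
\[
 0\geq\int_0^\infty|y'|^2+W|y|^2\geq\int_0^\infty|y'-\psi y|^2 .
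\]
Then $|y|$ is non-decreasing, so $y=0$. It remains to find $\psi$.

For $W=U$ take $\psi_0=\eta g$. For $\psi_1=\eta g+w'/w$, equations~\eqref{eq:profile} give
\[
 \psi_1'+\psi_1^2=U+p^2s^2-4\eta^2(g-1)=U+\Delta+4\omega^2(g-1).
\]
This handles the third potential. It also handles the second when $p\leq1$, because then $g\leq1$.

For $p>1$ let $h=2\eta/w$. Then $h'=ps(1-h^2)$ and $\psi_1=h(ps+wg/2)\geq h$. The function $\psi=\psi_1-h$ satisfies
\[
 \psi_1'+\psi_1^2-\psi'-\psi^2=ps+h^2(ps+wg-1)\geq ps\geq4\omega^2(g-1),
\]
where we used $\Gamma\geq2$. Hence $\psi'+\psi^2\leq U+\Delta$.

For the coefficients~\eqref{eq:rho}, take $\psi=\eta$ for $U$ and $\psi=0$ for $U+\Delta$.
\end{proof}

\section{Bifurcations from the real axis}\label{sec:evans}

In this section $\omega>0$. Let $k(\zeta)=\sqrt{\zeta^2-1}$ be the branch with $\Im k>0$ for $\Im\zeta>0$, extended continuously to $\R$. Put $k_\pm=k(z\pm\omega)$. For $\Im z\geq0$ we have $k_++k_-\neq0$, and
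\[
 \bk=\frac{K_\infty+k_+k_-}{k_++k_-}
\]
is the square root of $K_\infty$ with eigenvalues $k_\pm$. Let $\varepsilon=p/8$, so that $K-K_\infty=O(e^{-4\varepsilon x})$. Since $k$ is uniformly continuous, we may assume that $\sup_z|k_+-k_-|<\varepsilon$. The Volterra equation
\begin{equation}\label{eq:jost}
 F(x)=e^{ix\bk}-\int_x^\infty\frac{\sin((y-x)\bk)}{\bk}\,\big(K(y)-K_\infty\big)F(y)\di y
\end{equation}
can then be solved by iteration. Its solution satisfies $F=e^{ix\bk}+O(e^{-(3\varepsilon+\Im k_+)x})$, and this expansion can be differentiated. The matrix $F$ is jointly continuous in $z$ and the parameters, and analytic for $\Im z>0$. Its columns are independent solutions of~\eqref{eq:schr}. For $\Im z>0$ they span the decaying ones.

The \emph{Evans function} is
\[
 E(z)=\det\big(\cos\vartheta\,F'(0)-\sin\vartheta\,F(0)\big),
\]
and it satisfies $E(-\bar z)=\overline{E(z)}$. The eigenvalues of $H_2$ in the upper half-plane are the zeros of $E$ there for $\vartheta=0$ and for $\vartheta=\pi/2$. The following bound is proved in Appendix~\ref{app:ode}.

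\begin{lemma}\label{lem:large}
For fixed $\omega$ there is $R>2$, uniform in $p$, $\rho$ and $\vartheta$, such that $E(z)\neq0$ when $|z|\geq R$ and $\Im z\geq0$.
\end{lemma}

At and beyond the outer threshold, one solution of negative energy rules out a zero.

\begin{lemma}\label{lem:outer}
Let $z\geq1+\omega$. If some real solution $Y$ of~\eqref{eq:schr} and~\eqref{eq:bc} has $\cE_\infty(Y)<0$, then $E(\pm z)\neq0$.
\end{lemma}

\begin{proof}
The form $P$ takes the values $4\omega\lambda(\pm z-2\omega)$ on the eigenvectors $(z,\pm2\omega)\T$ of $K_\infty$. As $z>2\omega$, we can rescale them to vectors $e_\pm$ with $e_\pm\T Pe_\pm=\pm1$. They are $P$-orthogonal. Note also that $k_+>k_-\geq0$.

Suppose that $E(z)=0$. Then~\eqref{eq:bc} holds for a non-zero solution
\[
 Y_0=\xi_+e^{ik_+x}e_++\xi_-e^{ik_-x}e_-+O(e^{-3\varepsilon x}).
\]
Its flux vanishes at $x=0$, so $k_+|\xi_+|^2=k_-|\xi_-|^2$.

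If $k_->0$, then $\xi_\pm\neq0$, and $\Re Y_0$ and $\Im Y_0$ are independent. Every real solution satisfying~\eqref{eq:bc} is therefore of the form $Y=\Re(\zeta Y_0)$ with $\zeta\in\C$. Hence
\[
 \cE_\infty(Y)=|\zeta|^2\big(k_+^2|\xi_+|^2-k_-^2|\xi_-|^2\big)=|\zeta|^2(k_+-k_-)k_+|\xi_+|^2\geq0 .
\]

If $k_-=0$, then $\xi_+=0$. Up to an exponentially small error, any real solution has the form $Y=y_+e_++(y_0+y_1x)e_-$ with $y_+''=-k_+^2y_+$. If $Y$ satisfies~\eqref{eq:bc}, its Wronskian with $Y_0$ vanishes, which gives $y_1=0$. Hence $\cE_\infty(Y)=(y_+')^2+k_+^2y_+^2\geq0$.

In both cases the hypothesis is contradicted.
\end{proof}

Between the outer thresholds, $E$ may have real zeros. We remove them by perturbing the boundary condition. For a solution $Y$, set
\[
 B_0Y=\cos\vartheta\binom{Z'}{X'}(0)-\sin\vartheta\binom{Z}{X}(0),\qquad
 B_1Y=\sin\vartheta\binom{Z'}{X'}(0)+\cos\vartheta\binom{Z}{X}(0).
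\]
For $\tau\geq0$ define
\[
 E_\tau(z)=\det\big(B_0F+i\tau z\operatorname{diag}(1,-c)B_1F\big).
\]
Then $E_0=E$ and $E_\tau(-\bar z)=\overline{E_\tau(z)}$.

\begin{lemma}\label{lem:inner}
If $\tau>0$ and $2\omega^2(p-1)\leq1$, then $E_\tau$ has no zeros in $(-1-\omega,1+\omega)$.
\end{lemma}

\begin{proof}
By symmetry we may take $0\leq z<1+\omega$. Let $Y=F\xi$ satisfy $B_0Y=-i\tau z\operatorname{diag}(1,-c)B_1Y$, and write $B_1Y=(b_1,b_2)\T$. We must show that $Y=0$.

Suppose first that $z\notin\{0,2\omega\}$. At $x=0$,
\[
 c^{-1}\Im(Y^*PY')=\Im(\bar ZZ')-\frac\lambda c\Im(\bar XX')=-\tau z\big(|b_1|^2+\lambda|b_2|^2\big).
\]
At $+\infty$ this constant is non-negative. Indeed, the mode $e^{ik_-x}$ decays, $k_+$ is non-negative or imaginary, and $c^{-1}P$ takes the value $4\omega\lambda/(z+2\omega)>0$ on $(z,2\omega)\T$. Hence $B_1Y=B_0Y=0$, and $Y=0$.

For $z\in\{0,2\omega\}$ both modes decay. If $z=0$, then $Y$ satisfies~\eqref{eq:bc}, and Lemma~\ref{lem:positive} gives first $Z=0$ and then $A=0$. If $z=2\omega$, we use the following consequence of~\eqref{eq:schr}:
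\[
 X''=\big(U+\Delta+\lambda(g-1)\big)X+cgZ .
\]
Here $c=0$, so $X$ satisfies~\eqref{eq:bc} and vanishes by Lemma~\ref{lem:positive}. Then $Z$ is a decaying solution of a real scalar equation. Thus $0=\Im(\bar ZZ')=-\tau z|b_1|^2$, and $Z=0$.
\end{proof}

\section{A monotone form for the kink}\label{sec:kink}

In this section $\omega=0$ and the coefficients are given by~\eqref{eq:kink}. Thus $2\eta=w$, $w+s=2$ and $w'=-s'=pws$. Let $r=p-1$ and $\delta=r/p$, and define
\begin{equation}\label{eq:weights}
 \gamma=-w+\frac\delta2ws,\qquad
 \chi=-w+\Big(1-\frac1{2p}\Big)s-\frac{ws}{2p},\qquad
 \nu=-1-\frac w2+\frac\delta4ws .
\end{equation}
Write $\nu_j=(\partial_x-w)^j\nu$. For a real solution of~\eqref{eq:first}, set $\cL=\cL_0+\dots+\cL_4$, where
\begin{align*}
 \cL_0&=2\Pi J+2\lambda\alpha\Upsilon+\Gamma\Upsilon^2+\lambda\Lambda\alpha^2,\\
 \cL_1&=\gamma(\alpha J-\Pi\Upsilon)-\gamma'\alpha\Upsilon,\\
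 \cL_2&=\chi\,(J^2/\lambda+\Upsilon^2),\\
 \cL_3&=\nu\big(\Pi^2+(\lambda-V)\alpha^2+2\Gamma\alpha\Upsilon\big)+\nu_1\alpha\Pi+\tfrac12\nu_2\alpha^2,\\
 \cL_4&=2wJ(ps\alpha+\Pi-\Upsilon)/\lambda+2w\alpha\Upsilon+w\Lambda\alpha^2 .
\end{align*}

\begin{proposition}\label{prop:monotone}
If $p\geq1$ and $z\geq1$, then $\cL$ is strictly decreasing along every non-zero real solution.
\end{proposition}

\begin{proof}
Each $\cL_j$ is chosen so that its derivative does not contain $\Pi$. From~\eqref{eq:first},
\begin{equation}\label{eq:blocks}
\begin{aligned}
 \cL_0'&=(\Gamma'+w\Gamma)\Upsilon^2+\lambda(\Lambda'-w\Lambda)\alpha^2-2V\alpha J,\\
 \cL_1'&=\gamma(\lambda\Lambda\alpha^2-\Gamma\Upsilon^2)+(\gamma V-\gamma'')\alpha\Upsilon+2\gamma'\alpha J,\\
 \cL_2'&=(\chi'+w\chi)(J^2/\lambda+\Upsilon^2)+2\chi\Lambda\alpha J,\\
 \cL_3'&=\big(2\nu_1(\lambda-V)-\nu V'+\tfrac12\nu_3\big)\alpha^2+\big(\Gamma\nu_1+2(\nu\Gamma)'\big)\alpha\Upsilon-2\nu\Gamma\alpha J,\\
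 \cL_4'&=2w(J^2/\lambda-\Upsilon^2)+2w(2ps-\Lambda)\alpha\Upsilon+w(3ps\Lambda+\Lambda'-w\Lambda)\alpha^2 .
\end{aligned}
\end{equation}
We add these identities and insert~\eqref{eq:weights}; Appendix~\ref{app:algebra} lists the intermediate steps. The result is
\begin{equation}\label{eq:Lprime}
 \cL'=-ws\Big(\frac{d_1}{\lambda}J^2+d_2\Upsilon^2+(\lambda d_3-d_4)\alpha^2+d_5\alpha J-d_6\alpha\Upsilon\Big),
\end{equation}
where
\begin{align*}
 d_1&=\tfrac12\big(r(3+\delta)+s-\delta w\big),\\
 d_2&=r^2+\tfrac12\big(r(1+\delta)+ps\big),\\
 d_3&=(p+1)(p^2+p-1)-\tfrac r2\big((p+1)s-w\big),\\
 d_4&=\tfrac\delta8w\big(p(9p+7)ws-8p^2s^2-(p+1)^2w^2\big),\\
 d_5&=\tfrac12r\delta(2w+s),\\
 d_6&=\tfrac14w\big(5rs-(2r+\delta)w\big).
\end{align*}
We have $0<w,s<2$, $ws\leq1$, $w^2s\leq32/27$ and $0\leq\delta\leq\min(r,1)$. Therefore
\begin{gather*}
 d_1>\frac r2,\qquad d_2>r^2+\frac r2,\qquad d_3\geq(p+1)p^2=r^3+4r^2+5r+2,\\
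 d_4\leq\frac4{27}r(9p+7)\leq\frac43r^2+\frac52r,\qquad |d_5|\leq2r,\qquad |d_6|\leq3r .
\end{gather*}
In particular $d_5^2/(4d_1)\leq2r$ and $d_6^2/(4d_2)\leq9r/(4r+2)<2+r/2$. Since $\lambda\geq1$,
\[
 \lambda\Big(d_3-\frac{d_5^2}{4d_1}\Big)-d_4-\frac{d_6^2}{4d_2}>r^3+\frac83r^2\geq0 .
\]
Completing the squares in $J$ and $\Upsilon$ shows that the bracket in~\eqref{eq:Lprime} is positive definite in $(\alpha,\Upsilon,J)$. By~\eqref{eq:first}, these three functions cannot all vanish on an interval unless the solution is zero.
\end{proof}

We next identify $\cL$ at the two ends of the line. Let $e$ be an eigenvector of $K_0$ for $\mu_-$.

\begin{lemma}\label{lem:ends}
Let $z\geq1$.
\begin{itemize}
\item[(i)] Along any real solution, $\cL\to\cE_\infty/\lambda$ as $x\to+\infty$.
\item[(ii)] Let $\cL^-$ be the form $\cL$ at $w=0$. There is $C_0>0$ such that $\cL^-=-C_0\big((y')^2+\mu_-y^2\big)$ on every real solution $y(x)e$ of $Y''+K_0Y=0$.
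\end{itemize}
\end{lemma}

\begin{proof}
(i) At $s=0$ we have $\Gamma=\Lambda=2$, $\gamma=\chi=\nu=-2$, $\nu_1=4$ and $\nu_2=-8$. There
\[
 \cL=2\Pi J+(2\lambda-4)\alpha\Upsilon-2\alpha J+2\Pi\Upsilon-2\Pi^2+4\alpha\Pi+\frac{4J(\Pi-\Upsilon)-2J^2}{\lambda}.
\]
On the other hand, $\cE/\lambda=2Z'A'-(A')^2+2(\lambda-1)ZA+A^2$ at $s=0$. Substituting~\eqref{eq:ZA} shows that the two expressions agree. The claim follows because the coefficients converge exponentially and solutions grow at most polynomially.

(ii) At $w=0$ we have $\Pi=-\alpha'$ and $J=-\Upsilon'$. Hence $\cL^-=Q_1(\alpha',\Upsilon')+Q_0(\alpha,\Upsilon)$ for quadratic forms $Q_0$ and
\[
 Q_1(\alpha,\Upsilon)=2\alpha\Upsilon+(2-1/p)\Upsilon^2/\lambda-\alpha^2 .
\]
Identity~\eqref{eq:Lprime} also holds for the constant solution $w=0$ of $w'=pws$, so $\cL^-$ is conserved. On the solutions $ye$ this forces $\cL^-=Q_1(e)\big((y')^2+\mu_-y^2\big)$. Normalize $e$ by $\Upsilon=1$. The equation $\Upsilon''+\lambda\Upsilon=-2p^2\lambda\alpha$ and~\eqref{eq:mu} give $\lambda\alpha=-1-\sqrt{1+\lambda/p}\leq-2$. Thus $Q_1(e)<0$.
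\end{proof}

\section{Stability at low frequency}\label{sec:stable}

For large $z$ we use the unknown $\tilde Y=(Z,zA)\T$. It turns $K$ and $P$ into
\begin{equation}\label{eq:scaled}
 \tilde K=\begin{pmatrix}\lambda-U&zg\\z(4\omega^2g+\Delta)&\lambda-U-\Delta\end{pmatrix},\qquad
 \tilde P=\begin{pmatrix}-4\omega^2&z\\z&-1\end{pmatrix},
\end{equation}
and $\bk$ into a matrix $\tilde\bk=z+O(1)$.

\begin{proposition}\label{prop:negative}
For every $\bar p\geq1$ there is $\varepsilon_0\in(0,1/3)$ with the following property. If $p\in[1-\varepsilon_0,\bar p\,]$, $0<\omega\leq\varepsilon_0$, $\vartheta\in[0,\pi/2]$ and $z\geq1+\omega$, then some real solution of~\eqref{eq:schr} and~\eqref{eq:bc} has $\cE_\infty<0$.
\end{proposition}

\begin{proof}
Otherwise there are counterexamples $(p_n,\omega_n,\vartheta_n,z_n)$ with $p_n\to p\geq1$, $\omega_n\to0$ and $z_n\to z\in[1,\infty]$. We move the origin to $\ell_n$, so that~\eqref{eq:bc} is imposed at $-\ell_n$. By~\eqref{eq:decay}, for large $n$ we have $w\leq2e^{x/2}$ on $[-\ell_n,0]$ and $s\leq e^{-x/4}$ on $[0,\infty)$. The constants below do not depend on $n$.

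\smallskip
\emph{The case $z=\infty$.} Consider the first-order system for $(\tilde Y,\tilde Y'/z_n)$. Its matrix differs by $O(w)$ from the one built with $\tilde K_0$, and by $O(s)$ from the one built with $\tilde K_\infty$. The first of these constant systems has a uniformly bounded flow, because $(\tilde K_0-z_n^2)/z_n$ is real and converges to a matrix with distinct real eigenvalues. The flow of the second is $O(1+x)$, because $\tilde\bk-z_n$ is a bounded $2\times2$ matrix with real eigenvalues.

At $x=-\ell_n$ take $\tilde Y=\cos\theta\,(1,-1)\T$ and $\tilde Y'=z_n\sin\theta\,(1,-1)\T$, with $\theta$ chosen so that~\eqref{eq:bc} holds. Gronwall's inequality gives $|\tilde Y(x)|\leq C(1+\max(x,0))$. By~\eqref{eq:energy} and~\eqref{eq:scaled},
\[
 \cE(-\ell_n)=-2z_n^3+O(z_n^2),\qquad |\cE'|\leq Cz_n^2\,ws\,|\tilde Y|^2 .
\]
Hence $\cE_\infty=-2z_n^3+O(z_n^2)<0$ for large $n$, a contradiction.

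\smallskip
\emph{The case $z<\infty$.} Let $\mu_n\to\mu_-$ be the lower eigenvalues of the plateau matrices, with unit eigenvectors $e_n\to e$. Let $y_n$ be a real solution of $y''+\mu_ny=0$ that satisfies~\eqref{eq:bc} at $-\ell_n$, normalized by $y_n(0)^2+y_n'(0)^2=1$. Put $q=\sqrt{\max(-\mu_-,0)}$. Fix $\epsilon\in(0,1/10)$, with $\epsilon<q$ if $q>0$. For large $n$,
\begin{equation}\label{eq:yn}
 |y_n|+|y_n'|\leq Ce^{(q-\epsilon)x}\qquad\text{on }[-\ell_n,0].
\end{equation}
If $q=0$, this holds for every normalized solution. If $q>0$, let $q_n=\sqrt{-\mu_n}$. The boundary condition gives $y_ny_n'\geq0$ for $x\geq-\ell_n$, and $q_ny_n+y_n'$ is a multiple of $e^{q_nx}$. This proves~\eqref{eq:yn}.

Let $Y_n$ be the solution of~\eqref{eq:schr} with the same Cauchy data as $y_ne_n$ at $-\ell_n$. It satisfies~\eqref{eq:bc}. The forward flow of the plateau system is $O(e^{(q+\epsilon)x})$. By Duhamel's formula, the function $N=e^{-(q-\epsilon)x}(|Y_n|+|Y_n'|)$ therefore obeys
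\[
 N(x)\leq C+C\int_{-\ell_n}^xe^{2\epsilon(x-t)}e^{t/2}N(t)\di t,\qquad -\ell_n\leq x\leq0 .
\]
So $N\leq C$, and a second use of Duhamel's formula gives
\begin{equation}\label{eq:close}
 |Y_n-y_ne_n|+|Y_n'-y_n'e_n|\leq Ce^{(q-\epsilon+1/2)x}\qquad\text{on }[-\ell_n,0].
\end{equation}

Along a subsequence, $y_n\to y\neq0$ and $Y_n\to Y$ in $C^1_{\rm loc}(\R)$, where $Y$ solves the kink system. The bounds~\eqref{eq:yn} and~\eqref{eq:close} hold for the limits on $(-\infty,0]$. Since $|y|+|y'|\geq C^{-1}e^{(q+\epsilon)x}$ there, $Y\neq0$. These bounds and Lemma~\ref{lem:ends}(ii) also give
\[
 \lim_{x\to-\infty}\cL=-C_0\big((y')^2+\mu_-y^2\big)\leq0 .
\]
The inequality is clear if $\mu_-\geq0$. If $\mu_-<0$, then $y$ is a multiple of $e^{qx}$ by~\eqref{eq:yn}, and the limit is zero. Proposition~\ref{prop:monotone} and Lemma~\ref{lem:ends}(i) now yield $\cE_\infty(Y)<0$.

Finally, the first-order constant systems at $+\infty$ converge to one with imaginary spectrum. Gronwall's inequality thus gives $|Y_n|\leq Ce^{\epsilon x}$ on $[0,\infty)$. By~\eqref{eq:energy} and dominated convergence, $\cE_\infty(Y_n)\to\cE_\infty(Y)<0$, a contradiction.
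\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Let $p_*=1-\varepsilon_0$, with $\varepsilon_0$ given by Proposition~\ref{prop:negative} for $\bar p=1$. For any $\bar p\geq1$, the conclusion of that proposition then holds on all of $[p_*,\bar p\,]$ once $\omega$ is small. Fix such an $\omega$, small enough for Section~\ref{sec:evans} and with $2\omega^2(\bar p-1)\leq1$.

Given $p\in[p_*,\bar p\,]$, we follow a path of problems in three stages:
\begin{enumerate}
\item $\vartheta$ increases from $0$ to $\pi/2$;
\item the power moves from $p$ to $1$, with $\vartheta=\pi/2$;
\item $\rho$ decreases from $1$ to $0$ in~\eqref{eq:rho}, with $\vartheta=\pi/2$.
\end{enumerate}

Along the whole path, $E(z)\neq0$ for real $z$ with $|z|\geq1+\omega$. In the first two stages this follows from Proposition~\ref{prop:negative} and Lemma~\ref{lem:outer}. In the third stage, \eqref{eq:energy} reads
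\[
 \cE'=\tfrac14\rho\,(s^2)'\,(cZ^2+3\lambda X^2)\leq0\qquad\text{on }[0,\infty).
\]
The solution with $Y(0)=0$ and $Y'(0)=(0,1)\T$ has $\cE(0)=-\lambda$, so Lemma~\ref{lem:outer} applies again.

Let $\Omega=\{|z|<R,\ \Im z>0\}$, with $R$ from Lemma~\ref{lem:large}. By compactness, for all small $\tau>0$ the function $E_\tau$ has no zeros on $\partial\Omega\setminus(-1-\omega,1+\omega)$ at any point of the path. By Lemma~\ref{lem:inner} it has none on the remaining interval either. The number of zeros of $E_\tau$ in $\Omega$ is therefore constant along the path. At the end of the path $F=e^{ix\bk}$ and $E\equiv1$, so this number is zero for small $\tau$.

Now let $\tau\to0$. Since $E\not\equiv0$, Hurwitz's theorem shows that $E$ has no zeros in $\Omega$ at any point of the path. This includes the two ends of the first stage. Together with Lemma~\ref{lem:large}, it shows that $H_2$ has no eigenvalue with $\Im z>0$. By symmetry, $\sigma(H_2)\subset\R$.
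\end{proof}

\section{Small powers: eigenvalues off the axes}\label{sec:unstable}

We now assume that $z_b=2p\sqrt{p+1}<1$. For $z\in(z_b,1)$ and small $\omega$, both modes oscillate on the plateau and decay outside it. Put $n_\pm=\sqrt{\mu_\pm}$. Since $p<1$, formula~\eqref{eq:mu} gives $\partial_\lambda\mu_\pm>0$. In particular
\[
 q=\sqrt{\max(-\mu_-,0)}<2p\qquad\text{for }z>0 .
\]

We move the origin to $\ell$ and define $F$ by~\eqref{eq:jost} in the new coordinate. For $z$ near a given point of $[0,1)$, this matrix is analytic in $z$ and converges, as $\omega\to0$, to the corresponding matrix $F_0$ of the kink. For real $z$ it is real.

Let $e_\pm$ now denote analytic eigenvectors of $K_0$, real for real $z$. For $z$ near $[z_b,1)$, the plateau flow grows at an arbitrarily small exponential rate. So there are row vectors $R_\pm(x)$, analytic in $z$, such that $R_\pm''+\mu_\pm R_\pm=0$ and
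\[
 F_0-e_+R_+-e_-R_-\to0\qquad\text{as }x\to-\infty,
\]
together with the derivative. For $z\in(z_b,1)$ write $R_\pm=\br_\pm e^{in_\pm x}+\bar\br_\pm e^{-in_\pm x}$. We denote the determinant of two rows by $[\cdot,\cdot]$ and put
\[
 D_1=[\br_+,\br_-],\qquad D_2=[\br_+,\bar\br_-].
\]

\begin{lemma}\label{lem:coupled}
We have $0<|D_1|<|D_2|$ for all $z\in(z_b,1)$ outside a discrete set.
\end{lemma}

\begin{proof}
Let $W_\pm=[R_\pm,R_\pm']=-2in_\pm[\br_\pm,\bar\br_\pm]$. The Pl\"ucker identity gives
\[
 W_+W_-=4n_+n_-\big(|D_2|^2-|D_1|^2\big).
\]
The columns of $F_0$ decay at $+\infty$, so their Wronskian vanishes. This says that
\[
 (e_+\T Pe_+)W_++(e_-\T Pe_-)W_-=0 .
\]
The two coefficients have opposite signs, because $\det P<0$ and the $e_\pm$ are $P$-orthogonal. Hence $|D_2|>|D_1|$ unless $W_+=W_-=0$.

Let $Z$ and $A$ be the rows of $F_0$. By~\eqref{eq:schr},
\[
 \big(4p[Z,Z']+\lambda[A,A']\big)'=\lambda(\Delta-4pg)\det F_0 .
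\]
The matrix $\operatorname{diag}(4p,\lambda)K_0$ is symmetric, so the function being differentiated tends at $-\infty$ to a linear combination of $W_+$ and $W_-$. It tends to zero at $+\infty$. Thus $W_+=W_-=0$ implies
\[
 I(z):=\int_\R(\Delta-4pg)\det F_0\di x=0 .
\]

We show that $I$ is analytic on $(0,1)$ and not identically zero. As $x\to-\infty$,
\[
 \Delta-4pg=-4(2p^2-p+1)e^{2px}+O(e^{4px}).
\]
The function $\det F_0$ is a component of a solution of the second exterior power of the first-order form of~\eqref{eq:schr}. Up to $O(e^{2px})$, the matrix of that system is constant, with eigenvalues $\pm in_+\pm in_-$, $0$, $0$. Their real parts are at most $q<2p$ in modulus. So the integral converges locally uniformly for $z$ near $(0,1)$, and $I$ is analytic there.

As $z\to0$ we have $q\to2p$ and $n_+\to0$. The pair $-q\pm in_+$ stays separated from the other eigenvalues, which tend to $0$ and $2p$. Projecting Duhamel's formula on this pair gives
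\[
 \det F_0=e^{-qx}\Big(a_0\cos(n_+x)-a_1\frac{\sin(n_+x)}{n_+}\Big)+O(e^{-px}),\qquad x\leq0,
\]
uniformly for small $z\geq0$, with $a_0$ and $a_1$ continuous in $z$.

At $z=0$ the matrix $F_0$ is triangular. Its diagonal entries are decaying solutions of $y''=(\psi_j'+\psi_j^2)y$, with $\psi_0$ and $\psi_1$ as in the proof of Lemma~\ref{lem:positive}. They are non-zero multiples of $h_j\int_x^\infty h_j^{-2}$, where $h_j=\exp\int_0^x\psi_j$. At $-\infty$ we have $\psi_0\to0$ and $\psi_1\to2p$ exponentially fast. So $\det F_0$ is asymptotic to a non-zero multiple of $|x|e^{-2px}$, which means that $a_1(0)\neq0$. Therefore
\[
 I(z)=-4(2p^2-p+1)\,\frac{a_0(2p-q)+a_1}{(2p-q)^2+n_+^2}+O(1)
\]
is unbounded as $z\to0$. This proves that $|D_2|>|D_1|$ outside a discrete set.

Near $z_b$, the variable $z$ is an analytic function of $n_-^2$. Hence $\Theta(n_-)=[\br_+,n_-R_-(0)-iR_-'(0)]$ is analytic near $n_-=0$. We have $2n_-D_1=\Theta(n_-)$ and $2n_-D_2=-\Theta(-n_-)$. Since $D_2\not\equiv0$, the analytic function $D_1$ is not identically zero either.
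\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unstable}]
The derivatives $\dot n_\pm=\partial_zn_\pm$ are positive on $(z_b,1)$, and $\dot n_-/\dot n_+\to\infty$ as $z\to z_b$. By Lemma~\ref{lem:coupled} we can fix $z_0\in(z_b,1)$ at which this ratio is irrational and $0<|D_1|<|D_2|$.

Let $z=z_0+\zeta/\ell$, with $\zeta$ in a compact subset of $\C$. The plateau flow is then uniformly bounded on $[-\ell,0]$. Transport $(F,F')(x)$ to the origin by this flow. The result has $x$-derivative $O(e^{px})$, by~\eqref{eq:decay}. By dominated convergence, its value at $x=-\ell$ tends, as $\omega\to0$, to the Cauchy data of $e_+R_++e_-R_-$ for $z=z_0$. Consequently
\[
 \frac{\det F(-\ell)}{2\det(e_+,e_-)}=|D_1|\cos\big(\theta_1+(\dot n_++\dot n_-)\zeta\big)+|D_2|\cos\big(\theta_2+(\dot n_+-\dot n_-)\zeta\big)+o(1),
\]
where $e_\pm$, $D_j$ and $\dot n_\pm$ are evaluated at $z_0$, and the real phases $\theta_j$ depend on $\omega$.

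Any sequence $\omega\to0$ has a subsequence along which the phases converge modulo $2\pi$. Let $\Phi(\zeta)$ be the limit of the right-hand side. Its two frequencies are rationally independent. By Kronecker's theorem there are real $t_j\to\infty$ such that $\Phi(\cdot+t_j)$ converges locally uniformly to
\[
 \Phi_*(\zeta)=|D_2|\cos\big((\dot n_+-\dot n_-)\zeta\big)-|D_1|\cos\big((\dot n_++\dot n_-)\zeta\big).
\]
We have $\Phi_*(0)>0$ and $\Phi_*(iy)\to-\infty$ as $y\to\infty$. So $\Phi_*$ has a zero on the positive imaginary axis. By Hurwitz's theorem, $\Phi$ has infinitely many zeros in the upper half-plane.

A second use of Hurwitz's theorem shows that, along the subsequence, the number of zeros of $\det F(-\ell)$ near $z_0$ with $\Im z>0$ tends to infinity. Each such zero gives a decaying solution of~\eqref{eq:schr} that vanishes at the centre of the wave. By Lemma~\ref{lem:reduction}, it is an eigenvalue of $H_2$. As the sequence of frequencies was arbitrary, the theorem follows.
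\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:large}}\label{app:ode}

We use~\eqref{eq:scaled}, with $|z|$ large and $\varepsilon=p/8$. Set
\[
 G=\tilde\bk+\frac{\tilde K-\tilde K_\infty}{2z}=z+O(1).
\]
The matrices $G-\tilde\bk$, $G'$ and $G^2-\tilde K$ are $O(e^{-4\varepsilon x})$, uniformly in $z$. For a solution $Y=F\xi$, the functions $Y_\pm=\tilde Y\pm(iG)^{-1}\tilde Y'$ therefore satisfy
\[
 Y_\pm'=\pm iGY_\pm+O\big(|z|^{-1}e^{-4\varepsilon x}(|Y_+|+|Y_-|)\big).
\]
The matrix $\tilde\bk-z$ is bounded and its eigenvalues are $\pm\omega+o(1)$. Since $\Im z\geq0$, the forward flow of $iG$ and the backward flow of $-iG$ are $O(e^{\varepsilon t})$ over a distance $t$. By~\eqref{eq:jost}, for fixed $z$ we have $Y_-=O(e^{-3\varepsilon x})$, and the numbers $N_\pm=\sup_{x\geq0}e^{-\varepsilon x}|Y_\pm|$ are finite. Integrating the equation for $Y_+$ from $0$, and the one for $Y_-$ from $+\infty$, gives
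\[
 N_+\leq C|Y_+(0)|+\frac{C}{|z|}(N_++N_-),\qquad N_-\leq\frac C{|z|}(N_++N_-).
\]
Hence $|Y_-(0)|\leq C|Y_+(0)|/|z|$, and so
\[
 |\tilde Y'(0)-iz\tilde Y(0)|\leq C|\tilde Y(0)| .
\]

Suppose that $Y$ satisfies~\eqref{eq:bc}. If $\vartheta=\pi/2$, the last inequality gives $Y=0$. If $\vartheta<\pi/2$, then $|\tan\vartheta-iz|\geq|z|$, and again $Y=0$ once $|z|>C$. \qed

\section{Algebraic identities}\label{app:algebra}

\subsection{Proof of Lemma~\ref{lem:reduction}}
Write $\varphi=(\varphi_1,\varphi_2)\T$ and set
\[
 \binom\alpha\beta=\frac1{\sqrt S}\begin{pmatrix}v&-u\\-u&v\end{pmatrix}\varphi_1,\qquad
 \binom ba=\frac1{\sqrt S}\begin{pmatrix}v&u\\u&v\end{pmatrix}\varphi_2 .
\]
Both matrices have determinant one. They are bounded because $(v^2+u^2)/S\leq1/\omega$. Using $2M=w-ps$ and $2Sf'(S)=p(p+1)s$, the equations $L_0\varphi_2=z\varphi_1$ and $L_2\varphi_1=z\varphi_2$ become
\begin{align*}
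 \alpha'&=-\eta\alpha-za-w\beta,& a'&=-\eta a+z\alpha+psb,\\
 \beta'&=\eta\beta+p(p+1)s\alpha+zb,& b'&=\eta b-(w-ps)a-z\beta .
\end{align*}
Now put
\[
 \Pi=za+w\beta,\qquad \Upsilon=ps\alpha+2\eta\beta+zb,\qquad J=z(wa-2\eta b+z\beta).
\]
By the last relation in~\eqref{eq:profile}, this substitution has determinant $\pm\lambda c$. Differentiating it with the help of~\eqref{eq:profile} gives~\eqref{eq:first}.

For the second step we use $\Gamma'=2\eta(\Gamma-\Lambda)$ and $\eta''=V\eta$. Define $Z$ and $A$ by the left column of~\eqref{eq:ZA}. One differentiation gives the right column, and a second gives
\begin{align*}
 Z''-UZ&=-\lambda Z-\lambda gA,\\
 A''-UA&=(V+2\eta'g-\lambda)A-(\Gamma^2-4\eta'-4\eta^2g)Z .
\end{align*}
This is~\eqref{eq:schr}, because $V+2\eta'g=\Delta$ and $\Gamma^2-4\eta'-4\eta^2g=4\omega^2g+\Delta$. The relations~\eqref{eq:ZA} can be solved successively for $\Upsilon$, $J$, $\alpha$ and $\Pi$. All coefficients are bounded, since $\Gamma\geq2\min(1,p)$. \qed

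\subsection{The coefficients in~\eqref{eq:Lprime}}
From~\eqref{eq:weights} and $w''=Vw$ we obtain
\begin{gather*}
 \gamma'=ws\big(\tfrac r2(s-w)-p\big),\qquad \gamma V-\gamma''=\tfrac{pr}2w^2s(3s-w),\\
 \chi'=-\tfrac12ws(4p-1+s-w),\qquad \nu'=ws\big(\tfrac r4(s-w)-\tfrac p2\big),\\
 \nu_1=2w-\tfrac{p+1}2ws+\tfrac\delta4ws\big(ps-(p+1)w\big).
\end{gather*}
Also $\Gamma'=-prws$ and $\Lambda'=-p(p^2-1)ws$. Inserting these in~\eqref{eq:blocks} and using $w+s=2$ gives $d_1$, $d_2$, $d_3$, $d_5$ and $d_6$.

For $d_4$, put $T=ps$ and $\mathcal A=\frac12(\partial_x-w)^3-2V(\partial_x-w)-V'$. We have $V=T^2-pwT$ and
\[
 (\partial_x-w)(w^iT^j)=w^iT^j\big(iT-(pj+1)w\big).
\]
This rule gives
\begin{align*}
 2\mathcal A(1)&=3(2p+1)wT^2-(2p^2+3p-3)w^2T-w^3,\\
 2\mathcal A(w)&=-3wT^3+3(2p-1)w^2T^2+(6-p^2)w^3T-w^4,\\
 2\mathcal A(wT)&=wT\big(-3T^3+3(p-1)wT^2+(5p^2+12p+6)w^2T-(p+1)^3w^3\big).
\end{align*}
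By~\eqref{eq:blocks},
\[
 ws\,d_4=3pwT^2+(4-p-p^2)w^2T-w^3-\mathcal A(1)-\tfrac12\mathcal A(w)+\tfrac{\delta}{4p}\mathcal A(wT).
\]
We make the right-hand side homogeneous by means of $T+pw=2p$. All terms but the last add up to
\[
 \tfrac\delta4wT\big(3T^2-(6p+5)wT+(p+1)^2w^2\big).
\]
Adding the last term gives $\frac{\delta}{8p}w^2T\big(-8T^2+(9p+7)wT-(p+1)^2w^2\big)$, which is the stated value of $ws\,d_4$.

\end{document}
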